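# Simpler Hardness Proofs for Sliding Cubes in Parallel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the complexity of reconfiguration in the sliding cube model. Akitaya, Dorfer, Kramer, Rieck, Shahrouzi, and Stock proved that deciding whether one parallel step suffices is NP-complete, even if the two configurations differ in a single module. They also proved that minimizing the makespan is log-APX-hard under both parallel and sequential motion. We give short proofs of both theorems, with explicit coordinates. The first uses a perforated plate that carries one comb per clause. The second uses a single gadget, a junction of three wires with one module missing.

## 1 Introduction

A modular robot changes its shape by moving identical modules along one another while staying connected. In the *sliding cube model* of Fitch, Butler, and Rus [7], the modules are unit cubes in the integer grid. Any shape of $n$ cubes can be turned into any other with $\mathcal O(n^2)$ moves [1], so the computational question is how fast a given instance can be solved.

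For sequential motion, minimizing the number of moves is NP-hard already for squares [2]. For parallel motion of squares, even deciding whether one step suffices is NP-complete [4]. Akitaya et al. [3] extended the parallel model to cubes and proved two stronger hardness theorems, which are our subject. They also outline a reconfiguration algorithm, which we do not revisit.

### 1.1 Our contributions

We reprove both theorems of [3] in full, without using any of its lemmas.

- **NP-completeness** for makespan 1 and symmetric difference size 1, including the hardness of distinguishing makespan 1 from 2. The proof in [3] needs a planar formula, variable gadgets, and a three-dimensional connector gadget whose internal moves must be analyzed. We replace these by one flat rectangle with three rows of holes.
- **log-APX-hardness** in the parallel and sequential models. The proof in [3] passes through a variant with immobile modules. It then enforces immobility by long spikes, with separate patterns for path, turn, tee, crossing, layer, selector, and cover gadgets. We immobilize nothing. Our only gadget has too few modules to join its three wires, however these modules are rearranged.

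### 1.2 Related work

Several ideas are inherited. Combs that represent clauses, the view of a transformation as a chain of moves, and the splitting of that chain into two steps come from [3, 4]. From [3] we also take the plan of the Set Cover reduction: each set has a large fixed price, and an element is served by closing a cycle through it.

Nöllenburg et al. [11] show that sequential reconfiguration of cubes is W[1]-hard in the number of moves. Their crossbow gadget, like our junction, gives up one connection to make another. They also reduce planar reconfiguration *to* a graph switching problem, whereas we reduce *from* one. Our switches resemble those of Katz, Rutter, and Woeginger [9], and our count of modules is the standard bounding box bound for rectilinear Steiner trees.

## 2 Preliminaries

We use the model of [3, 4].

**Configurations.** A *configuration* is a finite set of cells of $\mathbb Z^3$, each holding one *module*, that is connected under face-adjacency. Two modules *touch* if they are face-adjacent.

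**Moves.** Let $e,f$ be orthogonal axis-parallel unit vectors. A *slide* takes a module from $c$ to $c+e$, supported by stationary modules at $c+f$ and $c+e+f$. A *convex transition* takes it from $c$ through the unoccupied cell $c+e$ to $c+e+f$, supported by a stationary module at $c+f$. Each move is performed at constant speed in unit time.

**Transformations.** A *transformation* performs moves simultaneously. Modules must not overlap, and the moving set must be *free*: deleting any subset of it leaves the configuration connected. Every moving module touches a support at both ends of its move. Hence the moving set is free, before and after the transformation, whenever the stationary modules are connected.

**Problem statement.** A *schedule* is a sequence of transformations, and its length is its *makespan*. Parallel Sliding Cubes asks for a schedule of minimum makespan between two configurations $C_1,C_2$ of $n$ modules. Sequential Sliding Cubes allows only one move per transformation. As in [3], the *symmetric difference size* counts displaced modules, so it equals $|C_1\setminus C_2|$.

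We need one fact about collisions.

**Observation 1.** *Let one module enter a cell in direction $e$ while another leaves it in direction $e'$. If $e=e'$, they do not collide. If $e\ne e'$, they collide, except possibly when $e\perp e'$ and both moves are convex transitions.*

*Proof.* Place the cell at the origin. If $e=e'$, the two coordinates along $e$ at time $\tau$ are at most $\tau-1$ and at least $\tau$. If $e=-e'$, the modules overlap at time $1/2$. If $e\perp e'$, they overlap at time $1/4$ if the entering module slides, and at time $3/4$ if the leaving module slides. ∎

## 3 Computational complexity

### 3.1 NP-completeness

**Theorem 2** ([3, Theorem 1]). *Parallel Sliding Cubes is NP-complete for makespan 1 and symmetric difference size 1.*

*Proof.* A transformation can be verified in polynomial time, so the problem is in NP. We reduce from Monotone Sat, in which each clause has only positive or only negative literals. This problem is NP-complete [8].

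Let $\varphi$ have variables $x_1,\dots,x_m$ and $k$ nonempty clauses. Put $H=2k+4$. Let $y_j=2j+1$ if clause $j$ is positive, and $y_j=-(2j+1)$ otherwise.

- The *holes* are the cells $(x,y,0)$ with $x\in\{0,2,\dots,4m+2\}$ and $y\in\{-H,0,H\}$.
- The *plate* consists of all other cells of $[-1,4m+3]\times[-H-1,H+1]\times\{0\}$.
- The *comb* of clause $j$ consists of the bar $[0,4m]\times\{y_j\}\times\{2\}$ and a *peg* $(4i-2,y_j,1)$ for each variable $x_i$ in the clause. The plate cells below its pegs are its *feet*.

Let $K$ be the union of the plate and the combs. A comb touches the rest of $K$ only at its feet, and no peg lies within two rows of a hole. For the holes $s=(0,0,0)$ and $t=(4m+2,0,0)$, set
$$C_1=K\cup\{s\},\qquad C_2=K\cup\{t\}.$$
We omit the third coordinate when it is zero.

```
          . . . . . . . . . . . . .
 y =  H   . o . o > o . o . o . o .
          . . . ^ . v . . . . . . .
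          . . . ^ . v . . . . . . .
 y =  0   . s > o . o > o . o > t .
          . . . . . . . v . ^ . . .
          . . . . . . . v . ^ . . .
 y = -H   . o . o . o . o > o . o .
          . . . . . . . . . . . . .
```

*Figure 1. The plate for $m=2$, vertically compressed. Holes are marked o, s, t. Arrows show the route for $x_1$ false and $x_2$ true.*

**From an assignment to a transformation.** Given an assignment, let $h_i=H$ if $x_i$ is false and $h_i=-H$ otherwise. Its *route* runs from $s$ to $(2,0)$ and then, for $i=1,\dots,m$, along
$$(4i-2,0)\to(4i-2,h_i)\to(4i,h_i)\to(4i,0)\to(4i+2,0).$$
Between its ends, the route turns exactly at the holes it meets; see Figure 1. Advance every module on the route to the next route cell of $C_2$, using a convex transition at each turn and slides elsewhere.

The first and last slides are supported by row $1$. All other moves are supported by modules in odd columns outside the rows $0,\pm H$. None of these supports is on the route. Consecutive moves do not collide by Observation 1, and other pairs of moves use disjoint cells.

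The stationary part of the plate is connected. Indeed, the rim of the plate is off the route. Each odd column loses at most one module, so its remainder is attached to the rim. Each stationary module in an even column has a stationary neighbor in an odd column. Finally, if the assignment satisfies $\varphi$, every comb has a foot off the route. The transformation is therefore valid.

**From a transformation to an assignment.** The module at $s$ must move. It ends at $t$ or in a cell of $K$, whose occupant must then move as well, and so on. No two moves end in the same cell, so these moves concatenate to a walk from $s$ to $t$.

We claim that the walk consists of straight segments from hole to hole. A module in or next to a hole cannot leave the plane $z=0$, as no peg is within its reach. So from any hole, the walk steps onto the plate.

It does not turn in this first plate cell. By Observation 1, a turn would require a convex transition that starts sideways, and both cells to the side belong to the plate. Each further plate cell on this line is entered by a slide, so the walk does not turn there either. A move that leaves the rectangle cannot end in $C_2$. The walk thus continues straight to another hole, which proves the claim.

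In particular, the walk first reaches column $4i-2$ horizontally, at a hole other than $s$ and $t$. This hole is the middle cell of a convex transition, so the walk turns and follows the column to the next hole. Hence all modules of the column with $0<y<H$ move, or all those with $-H<y<0$ do. Set $x_i$ to false in the first case and to true otherwise.

If a clause were unsatisfied, all feet of its comb would move. Deleting them cuts off the comb, contradicting freeness. ∎

**Corollary 3.** *For symmetric difference size 1, it is NP-hard to distinguish optimal makespan 1 from optimal makespan 2. Unless P = NP, the problem thus has no polynomial-time approximation with factor below 2, and it is not FPT in the makespan and the symmetric difference size.*

*Proof.* Add a fresh variable $x_1$ to every positive clause, and add the clause $(\overline{x_1})$. This preserves satisfiability. We show that two transformations now always suffice.

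Take the route of the all-false assignment. First advance its modules from $(5,0)$ onward, and then advance the earlier ones. In both steps, the resting route modules touch their supports, and the negative combs have stationary feet. Each positive comb is held by its foot for $x_1$ in the first step and by any other foot in the second. ∎

### 3.2 log-APX-hardness

**Theorem 4** ([3, Theorem 4]). *Parallel Sliding Cubes and Sequential Sliding Cubes are log-APX-hard. There is a constant $c>0$ such that neither has a polynomial-time $(c\log n)$-approximation, unless P = NP.*

An instance of Set Cover consists of nonempty sets $S_1,\dots,S_k$ with union $\{1,\dots,m\}$, where we may assume $k\ge2$. Let $\ell^*$ be the least number of these sets that cover all elements. Set Cover is log-APX-hard [6, 10]. Moreover, for every $\varepsilon>0$, it is NP-hard to approximate instances of size $\nu$ within a factor $(1-\varepsilon)\ln\nu$ [5].

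We first express Set Cover as a puzzle on a graph, and then build the puzzle from cubes.

**The puzzle.** There are $N$ *nodes*. Each node $v$ has a *switch*, a triple $\{v,p(v),q(v)\}$ of distinct nodes. A *setting* gives each switch at most one *link*, an edge between two nodes of its triple. A *flip* of $v$ changes, adds, or removes the link of its switch. It is permitted only if the links of the other $N-1$ switches connect all nodes.

A setting is *proper* if the switch of every $v$ has the link $\{v,p(v)\}$ or $\{v,q(v)\}$. We then say that $v$ *points* to $p(v)$ or $q(v)$, respectively.

Put $W=3m$. We create a node $u_j$ for each element $j$, and a path $v_{i,0},v_{i,1},\dots$ of $W+|S_i|$ nodes for each set $S_i$. The first $W$ nodes of a path are its *tolls*. The others are its *selectors*, one for each $j\in S_i$.

| node | $p$ | $q$ |
|---|---|---|
| $v_{i,0}$ | $v_{i-1,0}$, where $v_{0,0}=v_{k,0}$ | $v_{i,1}$ |
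| $v_{i,a}$ with $1\le a\le W-2$ | $v_{i,a-1}$ | $v_{i,a+1}$ |
| $v_{i,W-1}$ | $v_{i,W-2}$ | last node of path $i$ |
| selector $v_{i,a}$ of element $j$ | $v_{i,a-1}$ | $u_j$ |
| $u_j$ | $v_{1,0}$ | $v_{2,0}$ |

In the *start setting*, every $v$ points to $p(v)$. The nodes $v_{i,0}$ then form a ring, from which all other nodes hang. The *target setting* differs only in that every $u_j$ points to $q(u_j)$.

**Lemma 5.** *(a) A cover of size $\ell$ yields a solution of the puzzle with $2W\ell+3m$ flips that uses only proper settings. (b) A solution with $d$ flips yields a cover of size at most $d/(2W)$.*

*Proof.* (a) In a connected proper setting, the pointers from every node lead to a unique cycle, possibly of length two. A node on this cycle may be flipped. Afterwards, it lies on the new cycle, as does the node it now points to.

For each set $S_i$ of the cover, flip its tolls in order. The cycle now contains all its selectors. For each $j\in S_i$ not yet served, flip its selector, flip $u_j$, and flip the selector back. The last flip is permitted because the pointers from $u_j$ still lead through the ring and path $i$ to the selector. Then flip the tolls back in reverse order. This costs $2W$ flips per set and three per element.

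(b) Let $I$ be the set of indices $i$ for which some selector of path $i$ is flipped. When $u_j$ is flipped, the link of another switch must contain $u_j$. So a selector of $j$ was flipped earlier, and $I$ describes a cover.

Suppose that $i\in I$ and that a toll $v_{i,a}$ is never flipped. Consider the first flip of any $v_{i,b}$ with $b>a$, and let $B=\{v_{i,c}:c\ge b\}$. Only switches of nodes $v_{i,c}$ with $c\ge a$ can meet $B$. All of them still have their start links, and of these only the link of $v_{i,b}$ leaves $B$. The flip is therefore not permitted, a contradiction.

Hence all $W|I|$ tolls of these paths are flipped. Each must also return to its start link, so $d\ge 2W|I|$. ∎

**The construction.** Number the nodes $1,\dots,N$. We draw a subgraph $\Gamma$ of the unit grid. Node $v$ receives a *bus*, the segment from $(2,v,0)$ to $(2N+1,v,0)$. It also receives a *junction* $o_v=(2v,v,1)$, with three *wires* to the buses of its triple:
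$$
\begin{aligned}
&o_v\to(2v,v,0),\\
&o_v\to(2v,p(v),1)\to(2v,p(v),0),\\
&o_v\to(2v+1,v,1)\to(2v+1,q(v),1)\to(2v+1,q(v),0).
\end{aligned}
$$
These wires leave $o_v$ along three different axes, and wires meet only at junctions. Cutting $\Gamma$ at the junctions leaves one *tree* per node, consisting of its bus and the wires that end on it.

Put $T=2Wk$ and scale $\Gamma$ by $L=4T(T+2)$. Each unit edge becomes a *rod* of length $L$. To represent a proper setting, place a module at every lattice point of every rod. Then, for each $v$, remove one module: the neighbor of the junction on the wire to $q(v)$ if $v$ points to $p(v)$, and on the wire to $p(v)$ otherwise. Each junction now joins exactly the two trees of its link. Let $C_1$ and $C_2$ represent the start and target settings.

A flip between proper settings is a single convex transition around the junction module, from one of these two neighboring cells to the other. The stationary modules are connected because the other links connect all nodes. By Lemma 5(a), the optimal makespan $d^*$ in either model satisfies
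$$d^*\le 2W\ell^*+3m=2W\left(\ell^*+\tfrac12\right).\tag{1}$$

**Arbitrary schedules.** Fix any parallel schedule from $C_1$ to $C_2$ of makespan $d\le T$. The *home* of a module is its cell in $C_1$. The *modules of a rod* are those whose home lies on it. Their *position* is their current coordinate along the rod's axis, with the ends of the rod at $0$ and $L$.

A move changes each coordinate by at most one, so every module stays within $L_\infty$-distance $T$ of its home. Disjoint rods are at distance at least $L$. This gives the following property.

> (∗) If two modules ever touch, their homes lie on a common rod, or both lie within $L_\infty$-distance $2T+1$ of the same vertex of $\Gamma$.

**Lemma 6.** *Every rod has a module, at distance at least $4T$ from both ends, that never moves and whose position is never taken by another module of the rod.*

*Proof.* Call a position *quiet* as long as no module of the rod has begun or ended a move there. Such a position holds only its original module, and no module of the rod has passed it.

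Consider the $T+1$ *candidates* $4T,8T,\dots,4T(T+1)$. A candidate is *alive* after $t$ transformations if all positions within $T-t$ of it are still quiet. Initially, all candidates are alive. It suffices to show that each transformation kills at most one.

If transformation $t$ kills a candidate, a module of the rod begins or ends a move within $T-t$ of it. That move begins within $T-t+1\le T$ of the candidate, at a position that was quiet until then.

If two candidates die together, we thus obtain moving modules at previously quiet positions $x,x'$ with
$$3T\le x,\qquad x+2T\le x'\le L-3T.$$
Consider the modules of the rod with homes strictly between $x$ and $x'$. By (∗), they touch only modules of this rod, none of which has passed $x$ or $x'$. Deleting the two moving modules therefore cuts them off, contradicting freeness. ∎

Choose one such module on each rod and call it the *post* of the rod. The *room* of a vertex of $\Gamma$ is the set of modules whose homes lie between that vertex and the posts of its incident rods, inclusive. Each post belongs to two rooms, and every other module belongs to one.

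By (∗) and Lemma 6, touching modules always share a room. Consequently, at any time, a path of modules with no post in its interior lies within a single room.

**Lemma 7.** *The schedule yields a solution of the puzzle with at most $d$ flips.*

*Proof.* Let the three posts around a junction be at distances $\alpha,\beta,\gamma$ from it. Since one module was removed, its room has exactly $\alpha+\beta+\gamma$ modules. The posts lie along three different axes, so any grid tree containing all three has at least $\alpha$, $\beta$, and $\gamma$ edges parallel to these axes. Such a tree has at least $\alpha+\beta+\gamma+1$ cells. **The room can therefore never connect all three posts.**

We can now read a setting off each configuration of the schedule. If the room of $o_v$ connects two of its posts, the switch of $v$ links the two nodes whose trees contain these posts. Otherwise, it has no link. For $C_1$ and $C_2$, this gives the start and target settings.

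Consider one transformation. Its stationary modules are connected and include all posts. Call a link *stable* if stationary modules of its room already connect its two posts. A stable link is present both before and after the transformation.

The stable links connect all nodes. To see this, join posts of any two trees by a path of stationary modules, and split the path at its posts. Each piece lies in one room. If that is the room of a junction, the piece gives a stable link. Otherwise, it joins two posts of the same tree.

There are thus at least $N-1$ stable links. At most one switch changes, and if one does, the links of the others connect all nodes. So the transformation either preserves the setting or performs one permitted flip. ∎

*Proof of Theorem 4.* Both $N$ and $T$ are $\mathcal O(km)$. The instance has $n=\mathcal O(N^2L)=\mathcal O(k^4m^4)$ modules and is built in polynomial time.

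From any parallel or sequential schedule of makespan $d$, we obtain in polynomial time a cover of size $\ell\le d/(2W)$. If $d\le T$, we apply Lemmas 7 and 5(b). If $d>T=2Wk$, we take all $k$ sets.

Suppose that $d\le r\,d^*$ for some $r\ge1$. Then (1) gives $\ell\le r(\ell^*+\frac12)$. If the cover is not optimal, then $\ell-\ell^*\ge1$, and so
$$\ell-\ell^*\le 2\left(\ell-\ell^*-\tfrac12\right)\le 2(r-1)\left(\ell^*+\tfrac12\right)\le 3(r-1)\,\ell^*.$$
In every case, a schedule with approximation ratio $r$ yields a cover with ratio at most $1+3(r-1)$. This is an AP-reduction whose maps do not depend on $r$, which proves log-APX-hardness in both models. Since $\log n=\mathcal O(\log(km))$, a $(c\log n)$-approximation for sufficiently small $c$ would imply P = NP by [5]. ∎

## 4 Conclusion

Each hardness theorem of [3] follows from an elementary constraint. In a perforated plate, a chain of moves must run straight from hole to hole. In a junction that lacks one module, a short schedule can connect at most two of the three wires.

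Both constructions use the third dimension, for combs that pass over the plate and wires that pass over buses. They therefore do not settle the corresponding questions for sliding squares.
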